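# The Infrared Fixed Points of 3d 𝒩=4 Orthosymplectic Linear Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local geometry of the Coulomb branch, in every vacuum and for all complex masses, of every anomaly-free 3d $\mathcal N=4$ linear quiver with alternating $SO$ and $USp$ gauge nodes. Ranks and flavours are arbitrary, so the theory may be bad. The geometry is always flat space times a transverse slice in a variety which is finite over $\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$ and independent of the gauge ranks. Explicit inequalities decide which slices occur. For quivers with flavours at one end we count the components of every singular locus. We show that every nilpotent Slodowy slice of type B, C or D, special or not, appears at isolated vacua of its quiver, and that there are $2^\kappa$ such vacua, with $\kappa$ the number of bad nodes. For a single $USp(2N)$ node this proves that the list of singular loci found by Assel and Cremonesi is complete.

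## 1 Introduction and summary of the results

The infrared limit of a three-dimensional $\mathcal N=4$ gauge theory depends on the vacuum. In a good theory, in the terminology of Gaiotto and Witten [1], the Coulomb branch is a cone and the largest SCFT sits at its tip. A bad theory has no such preferred point. Its fixed points must be found by locating the singularities of the quantum Coulomb branch and examining the geometry around them.

Assel and Cremonesi did this for $U(N)$ SQCD [2] and then for massless $USp(2N)$ SQCD [3]. In the second case they found a nested sequence of singular loci, though they did not prove that there are no others. For $N_f=2N$ the sequence ends in two isolated points carrying a new SCFT. They related this to a suggestion of [1], that the bad orthosymplectic quivers produced by brane constructions should contain the expected SCFTs somewhere on their moduli spaces.

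For unitary linear quivers the corresponding problem is solved [4–6]. For general matter of cotangent type, Webster [7] reduces it to finding the zero-dimensional symplectic leaves of smaller theories. Less is known for orthosymplectic quivers. Hilbert series relate the good ones to Slodowy slices [8], but they diverge for bad ones. Bad symplectic nodes have been studied through Hasse diagrams and partition functions [9].

The closest earlier work is that of Lu, Wang and Weekes [10]. They studied fixed loci of involutions on affine Grassmannian slices and identified them with Slodowy slices for dominant (good) data of type AI. They also conjectured that orthosymplectic Coulomb branches are normalisations of components of these loci; see also [11]. Orthosymplectic bow varieties have been introduced by Finkelberg, Hanany and Nakajima, in work referred to in [10,12]. We have not seen that work, and it may overlap with Section 3.2.

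In this paper we treat all orthosymplectic linear quivers, good or bad. To a quiver with $L-1$ gauge nodes and masses $m$ we attach integers $n_1,\dots,n_L=n$, an algebra $\mathfrak g=\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$, and a finite map $X_m\to\mathfrak g$. We prove three statements.

**(I)** Near any vacuum the Coulomb branch $\mathcal C_m$ is analytically isomorphic to
$$\mathbb C^{2s}\times\big(X_m\times_{\mathfrak g}\mathcal S_x\big),\tag{1.1}$$
where $\mathcal S_x$ is a slice transverse to the adjoint orbit of some $x\in\mathfrak g$.

**(II)** A point of $X_m$ over $x$ occurs in (1.1) if and only if $x$ has at most $L$ nontrivial invariant factors and, listing them as $t_1|\cdots|t_L$,
$$d_k:=n_k-\deg(t_1\cdots t_k)\ge0\quad\text{for all }k.\tag{1.2}$$
In that case $s=\sum_k\lfloor d_k/2\rfloor$.

**(III)** If only the last node has flavours and $m=0$, the second factor in (1.1) is the intersection of a Slodowy slice with the nilpotent cone. The corresponding locus has $2^\kappa$ components, with $\kappa$ given in (3.2). Every nilpotent orbit of type B, C or D appears with $s=0$ in a suitable quiver. For example, the bad quiver for $T[SO(2N+1)]$ has exactly $2^N$ vacua where the geometry is the nilpotent cone of $\mathfrak{sp}(2N)$.

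As in [3], we define the Coulomb branch by abelianisation and read the infrared theory from its local geometry. What we prove are the geometric statements. We do not discuss Higgs branches or disconnected gauge groups.

In Section 2 we assemble the monopole operators into a polynomial matrix. Section 3 derives (I) and (II), and Section 4 derives (III). Three technical steps are proved in the appendices.

## 2 From the abelianised relations to a polynomial matrix

### 2.1 The chiral ring

The gauge nodes $k=1,\dots,L-1$ are alternately $SO(N_k)$ and $USp(N_k)$, of rank $r_k$. We allow $USp(0)$ and $SO(1)$, but not $SO(0)$. Neighbouring nodes share a bifundamental half-hypermultiplet, and node $k$ has $F_k$ further half-hypermultiplets in the vector representation. At orthogonal nodes $F_k$ is even. At symplectic nodes anomaly cancellation requires $N_{k-1}+N_{k+1}+F_k$ to be even, with $N_0=N_L=0$.

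We sort the nodes into three types:

- type D: $SO(\text{even})$ nodes;
- type B: $SO(\text{odd})$ nodes and the symplectic nodes next to them;
- type C: the remaining symplectic nodes.

In terms of the Cartan scalars and the complex masses, let
$$Q_k(z)=\prod_{a=1}^{r_k}(z^2-\varphi_{k,a}^2),\qquad P_k(z)=\prod_{\alpha=1}^{\lfloor F_k/2\rfloor}(z^2-m_{k,\alpha}^2).$$
A node of type D also has the Pfaffian $\pi_k=\prod_a(i\varphi_{k,a})$, with $\pi_k^2=Q_k(0)$. We put $q_k=zQ_k$ for type C and $q_k=Q_k$ otherwise. For $k=0,L$ we put $Q_k=q_k=\pi_k=1$.

Let $v^\pm_{k,a}$ be the abelian monopoles of minimal flux, and set
$$y_k(\pm\varphi_{k,a})\ \propto\ (\pm\varphi_{k,a})^j\,v^\pm_{k,a}\prod_{b\ne a}(\varphi_{k,a}^2-\varphi_{k,b}^2),$$
with $j=2,1,0$ for types C, B, D. A symplectic node of type B has $j=1$ because zero weights supply it with exactly one extra massless flavour. With suitable constants, the abelianised relations of [13] become
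$$y_k(p)\,y_k(-p)=P_k(p)\,Q_{k-1}(p)\,Q_{k+1}(p)\tag{2.1}$$
for every root $p$ of $Q_k$. The Weyl group permutes the pairs $(p,y_k(p))$.

The dressed minimal monopoles are the coefficients of polynomials $b_k(z)$ with $\deg b_k<\deg q_k$, defined by
$$b_k(p)=\begin{cases}y_k(p)&\text{(C)}\\ i\,y_k(p)&\text{(B)}\\ p\,y_k(p)&\text{(D)}\end{cases}\qquad\text{and}\qquad b_k(0)=\pi_{k-1}\pi_{k+1}\prod_\alpha(im_{k,\alpha})\quad\text{(C)}.\tag{2.2}$$

Let $\mathcal R_0$ be the $\mathbb C[\varphi,m]$-algebra generated by the $y_k(p)$, the coefficients of the $b_k$, and the two-node monopoles
$$\frac{y_k(p)\,y_{k+1}(p')}{p-p'}.\tag{2.3}$$
Write $\mathcal R_{\mathfrak p}$ for its localisation at a height one prime $\mathfrak p\subset\mathbb C[\varphi,m]$. Up to free factors and before the Weyl quotient, $\mathcal R_{\mathfrak p}$ describes the theory of the fields which are massless on $\mathfrak p$:

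- where a root of $Q_k$ meets a root of $P_kQ_{k\pm1}$, this is $U(1)$ with one hypermultiplet;
- where $\varphi_{k,a}=\pm\varphi_{k,b}$, it is pure $U(2)$;
- where $\varphi_{k,a}=0$, it is pure $SU(2)$ for type C, with equation $\varphi^2U^2+2U=V^2$; for type B it is pure $SO(3)$ or $SU(2)$ with one flavour, with equation $V^2-\varphi^2U^2=1$.

On all other divisors the $y_k(p)$ are invertible and generate $\mathcal R_{\mathfrak p}$. All these local models are smooth.

The chiral ring consists of the gauge invariant operators which are regular in each local model:
$$\mathcal R=\Big(\bigcap_{\mathfrak p}\mathcal R_{\mathfrak p}\Big)^{\rm Weyl},\qquad \mathcal C=\operatorname{Spec}\mathcal R.\tag{2.4}$$
The ring $\mathcal R$ is integrally closed. The Coulomb branch $\mathcal C_m$ is the fibre of $\mathcal C$ at given masses.

For matter of cotangent type, this reduction to codimension one characterises the Coulomb branch of Braverman, Finkelberg and Nakajima [14, Theorem 5.26]. With half-hypermultiplets we take (2.4) as the definition, in the spirit of [3,13,15]. We do not compare it with the sheaf-theoretic construction of [16].

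### 2.2 The matrix

Let $w_k=0$ for types B and C. For type D let $w_k$ be $2$ minus the number of neighbours of type C. Define
$$T_1=1,\qquad T_{k+1}=z^{w_k}P_kT_k,\qquad n_k=\deg(T_1\cdots T_k\,q_k),\tag{2.5}$$
with $n_0=0$ and $n=n_L$. The number
$$e_k=\tfrac12(n_{k+1}-2n_k+n_{k-1})\tag{2.6}$$
is an integer. It is the balance of node $k$ in the sense of [1], and the node is bad when $e_k<0$.

Let $\epsilon=-1$ if node $1$ has type C, and $\epsilon=+1$ otherwise. Since the $e_k$ are integers, $(-1)^{n_k}=\epsilon^k$. With the notation $f^*(z)=f(-z)$, equations (2.1) and (2.2) give, for all three types,
$$(-1)^{\deg q_k}\,b_kb_k^*+\frac{T_{k+1}}{T_k}\,q_{k-1}q_{k+1}\equiv0\pmod{q_k}.\tag{2.7}$$
For one symplectic node this is the polynomial relation of [3], with $b=i^{N_f}\prod_\alpha m_\alpha+zV(z^2)+z^2U(z^2)$.

Now write $H^\dagger(z)=H(-z)^T$. Consider $L\times L$ polynomial matrices with $H^\dagger=\epsilon H$ whose leading principal minors $A_k$ are monic of degree $n_k$. Such a matrix factorises uniquely as
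$$H=u^\dagger h\,u,\qquad h=\operatorname{diag}(A_k/A_{k-1}),$$
with $u$ upper unitriangular. Each $A_ku_{kl}$ is a $k\times k$ minor of $H$. A unique polynomial upper unitriangular change of basis makes $u(\infty)=1$. We call $\mathcal W$ the affine variety of matrices normalised in this way. It is a version of the fixed loci of [10].

The generic matrices of $\mathcal W$ can be written explicitly. Let $t_1|\cdots|t_L$ and $q_0=1,q_1,\dots,q_L=1$ be any monic polynomials, each even or odd, such that $A_k=t_1\cdots t_kq_k$ has degree $n_k$. We call $q$ *generic* if each $q_k$ has simple roots and is coprime to $q_{k+1}$ and to $t_{k+1}/t_k$.

*For generic $q$, the matrices in $\mathcal W$ with minors $A_k$ and invariant factors $t_k$ are in bijection with the solutions $b_k$, $\deg b_k<\deg q_k$, of (2.7) with $T$ replaced by $t$. The bijection is*
$$u_{kl}=\frac{b_{kl}}{q_k},\qquad b_{kl}\equiv b_k\,u_{k+1,l}\pmod{q_k},\qquad \deg b_{kl}<\deg q_k\qquad(k<l).\tag{2.8}$$
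Formulae of this kind go back to [17].

To prove this, start from $H$. Its $k\times k$ minors are divisible by $t_1\cdots t_k$, so $b_{kl}=q_ku_{kl}$ is a polynomial. Put $b_k=b_{k,k+1}$. For $l>k$ the Schur complement entry
$$\Sigma_l=u_{k,k+1}^*h_ku_{kl}+h_{k+1}u_{k+1,l}$$
is a $k\times k$ minor divided by $A_{k-1}$. Hence $\Sigma_l/t_k$ is regular at every root $p$ of $q_k$. For $l=k+1$ this says exactly that (2.7) holds, which in turn gives $b_k^*(p)\neq0$. The identity
$$\frac{\Sigma_l-u_{k+1,l}\Sigma_{k+1}}{t_k}=\pm\frac{b_k^*}{q_{k-1}}\,\big(u_{kl}-u_{k,k+1}u_{k+1,l}\big)$$
then shows that the last bracket is regular at $p$. This is (2.8).

Conversely, define $u$ by (2.8). For $p\in\mathbb C$ let
$$u_p=1+\sum_{k:\,q_k(p)=0}\frac{b_k}{q_k}E_{k,k+1}.$$
No two indices in the sum are adjacent, and $u_p^{-1}u$ is regular at $\pm p$. Near $p$ the form $H$ is therefore equivalent to
$$u_p^\dagger h\,u_p.\tag{2.9}$$
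This matrix is block diagonal. Its $1\times1$ blocks are $t_k$ times a unit. By (2.7), its $2\times2$ blocks are $t_k$ times a regular invertible matrix. So $H$ is polynomial and has invariant factors $t_k$.

## 3 Singular structure of the Coulomb branch

### 3.1 Strata

The link with Lie algebras is the cokernel of $H$, as in the unitary construction of Mirković and Vybornov [18]. The space $V=\mathbb C[z]^L/H\,\mathbb C[z]^L$ has dimension $n$. It carries the nondegenerate form
$$\langle f,g\rangle=\text{coefficient of }z^{-1}\text{ in the expansion of }f^\dagger H^{-1}g\text{ at }\infty,$$
which is symmetric for $\epsilon=-1$ and antisymmetric for $\epsilon=+1$. Accordingly let $G=O(n,\mathbb C)$ or $Sp(n,\mathbb C)$, with Lie algebra $\mathfrak g$. Multiplication by $z$ is a skew operator $x$ on $V$, with the same invariant factors as $H$.

Let $\widetilde{\mathcal W}\to\mathcal W$ be the $G$-bundle of isometric frames of $V$. The key fact, proved in Appendix A, holds however bad the quiver is:

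*The map $x:\widetilde{\mathcal W}\to\mathfrak g$ is smooth. Near any point there are a frame of $V$ and an analytic isomorphism*
$$\mathcal W\simeq\mathbb C^{a}\times\mathcal S_x\tag{3.1}$$
*under which the operator on $V$ is the projection to $\mathcal S_x$.*

A $G$-orbit $\mathcal O\subset\mathfrak g$ is determined by its invariant factors [19]. Let $\mathcal W^{\mathcal O}$ be the locus where $x\in\mathcal O$. It can be nonempty only if $\mathcal O$ has at most $L$ nontrivial invariant factors and satisfies (1.2). We call such an orbit *admissible*. Note that $d_0=d_L=0$.

Let $\lambda_1\le\dots\le\lambda_L$ be the orders of vanishing of the $t_k$ at $z=0$. We call $\lambda_k$ *paired* if $(-1)^{\lambda_k}=-\epsilon$. Thus the paired parts are the even ones for $\mathfrak{so}(n)$ and the odd ones for $\mathfrak{sp}(n)$. Equivalently, $d_k-d_{k-1}$ is odd.

Each positive paired value has even multiplicity [19]. If zero is paired, it also has even multiplicity, because $d_L=0$. It follows that whenever $d_k$ is odd, $d_{k\pm1}$ are even and $\lambda_k=\lambda_{k+1}$. We now show:

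*For admissible $\mathcal O$, the locus $\mathcal W^{\mathcal O}$ is nonempty and smooth of dimension $2s=2\sum_k\lfloor d_k/2\rfloor$. It has $2^\kappa$ components, where*
$$\kappa=\#\{\text{maximal strings of nodes }a<k<b\text{ with }d_k>0\text{ such that }\lambda_{a+1},\dots,\lambda_b\text{ are all paired}\}.\tag{3.2}$$

The polynomials $q_k=A_k/(t_1\cdots t_k)$ define a map $\mathcal W^{\mathcal O}\to\mathbb C^s$. By the parity remarks above, generic $q$ exist. Over them the matrices are given by solutions of (2.7). A solution consists of a point of $\mathbb C^*$ for each pair of nonzero roots of $q_k$, and for each odd $d_k$ a solution of
$$b_k(0)^2=c_k\,q_{k-1}(0)\,q_{k+1}(0),\qquad c_k=(t_{k+1}/t_k)(0)\ne0.\tag{3.3}$$
The generic part of $\mathcal W^{\mathcal O}$ is thus nonempty and has dimension $2s$.

Appendix B shows that $\mathcal W$ is equidimensional. By (3.1), $\mathcal W^{\mathcal O}$ is then smooth and equidimensional, and $a=2s$. The same appendix shows that all fibres of $\mathcal W^{\mathcal O}\to\mathbb C^s$ have dimension at most $s$. So every component dominates $\mathbb C^s$, and the generic part is dense.

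It remains to count the components of the cover (3.3). Their number equals the number of sets $J$ of nodes with odd $d_k$ for which $\prod_{k\in J}q_{k-1}(0)q_{k+1}(0)$ is a square. Here $q_j(0)$ is $1$ if $d_j=0$, and is an independent coordinate if $d_j$ is even and positive. Hence $J$ must be a union of runs $a+1,a+3,\dots,b-1$ with $d_a=d_b=0$. The minimal runs of this kind are disjoint and correspond to the strings in (3.2). This gives $2^\kappa$ components.

### 3.2 The Coulomb branch as a pull-back

For generic masses let $\mathcal O_m$ be the orbit with invariant factors $T_k$. For $x\in\mathcal O_m$ and each unpaired $j>0$, the multiplicity space of nilpotent Jordan blocks of size $j$,
$$M_j=\ker x^j/(\ker x^{j-1}+x\ker x^{j+1}),$$
has the nondegenerate symmetric form $\langle\cdot,x^{j-1}\cdot\rangle$. Choosing an orientation of each nonzero $M_j$ defines a finite unramified cover of $\{(x,m):m\text{ generic},\ x\in\mathcal O_m\}$.

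We define $X$ as the normalisation, in this cover, of the closure of that set in $\mathfrak g\times\{\text{masses}\}$. Its fibre at $m$ is $X_m$. The variety $X$ depends on the flavours and on the types of the nodes, but not on their ranks. We claim that
$$\mathcal C':=(\widetilde{\mathcal W}\times_{\mathfrak g}X)/G\ \cong\ \begin{cases}\mathcal C&\epsilon=+1,\\ \mathcal C\sqcup\mathcal C&\epsilon=-1,\end{cases}\tag{3.4}$$
as families over the space of masses. The variety $\mathcal C'$ is finite over $\mathcal W\times\{\text{masses}\}$. By smoothness it is normal, and by Section 3.1 the points with generic $m$ and $q$ are dense in it.

We first compare generic points. The nodes of type D, together with $0$ and $L$, cut the quiver into intervals $(a,b)$. An interval contains either one node of type C or a possibly empty string of nodes of type B.

In the first case $b_{a+1}(0)$ amounts to a square root of $Q_a(0)Q_b(0)$. In the second case the $T_k$ with $a<k\le b$ are exactly those vanishing to some unpaired order $j$. This order is positive unless $a=0$. By (2.9), $M_j$ then has an orthogonal basis with norms $(z^j/h_k)(0)$, $a<k\le b$. The product of these norms is $Q_a(0)/Q_b(0)$ times the square of a Laurent monomial in the masses. An orientation of $M_j$ is therefore again a square root of $Q_a(0)Q_b(0)$.

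Write these square roots as $\pi_a\pi_b$, starting from $\pi_L=1$. They are equivalent to a choice of Pfaffian at each node of type D, together with a sign $\pi_0$ if $\epsilon=-1$. Conjugating $H$ by $\operatorname{diag}(-1,1,\dots,1)$ is an automorphism of $\mathcal C'$ which reverses $\pi_0$.

Let $\mathcal C^+$ be the part with $\pi_0=1$, or all of $\mathcal C'$ if $\epsilon=+1$. Its generic points are precisely the data (2.1), (2.2) modulo the Weyl group. So $\mathcal C^+$ is irreducible and birational to $\mathcal C$.

Next we compare regular functions. Appendix C shows that the coefficients of all the $b_{kl}$ lie in $\mathcal R$. The ring $\mathbb C[\mathcal C^+]$ is integral over the ring generated by these, the masses and the coefficients of the $q_k$. Since $\mathcal R$ is integrally closed, $\mathbb C[\mathcal C^+]\subset\mathcal R$.

For the opposite inclusion, let $\widehat{\mathcal C}$ be the normalisation of $\mathcal C^+$ in the fraction field of $\mathcal R_0$. Divisibility of the $k\times k$ minors by $T_1\cdots T_k$ is a closed condition, so $q_k$ and $b_{kl}$ have regular coefficients on $\widehat{\mathcal C}$. The $\varphi_{k,a}$ are integral over these coefficients and hence regular.

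The $y_k(p)$ are regular by (2.2). For type D we use that the sum $y_k(p)+y_k(-p)=(b_k(p)-b_k(-p))/p$ and the product (2.1) are both regular, so that $y_k(p)$ is integral. Finally, the regularity of
$$b_{k,k+2}(p)=\frac{b_k(p)\,b_{k+1}(p)}{q_{k+1}(p)}$$
shows that (2.3) is regular over the generic point of $p=p'$.

By Appendix B, all fibres of $\widehat{\mathcal C}\to\{(\varphi,m)\}$ have dimension at most $\sum r_k$, which is the generic value. Every prime divisor of $\widehat{\mathcal C}$ therefore lies over a prime of height at most one. By what we have just shown, elements of $\mathcal R$ have no pole along such a divisor. Thus $\mathcal R\subset\mathbb C[\mathcal C^+]$, which proves (3.4).

### 3.3 Effective theory in any vacuum

Restrict (3.4) to any value of the masses and apply (3.1). Near a vacuum lying over $\mathcal W^{\mathcal O}$ we obtain
$$\boxed{\ \mathcal C_m\simeq\mathbb C^{2s}\times\big(X_m\times_{\mathfrak g}\mathcal S_x\big),\qquad x\in\mathcal O.\ }\tag{3.5}$$
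Since $\mathcal W^{\mathcal O}$ is nonempty exactly for admissible $\mathcal O$, the points of $X_m$ which occur are exactly those over admissible orbits. This proves (I) and (II).

Physically, the first factor describes $s$ free twisted hypermultiplets and the second is the Coulomb branch of the remaining infrared theory. Raising the gauge ranks at fixed flavours leaves $X_m$ unchanged. It only relaxes the inequalities (1.2) and adds free fields.

## 4 SCFTs at the most singular loci

### 4.1 Quivers with flavours at one end

Suppose now that only the last node has flavours, with $F=F_{L-1}\ge2$. If the first node has type D we prepend $USp(0)$, which does not change the theory. Then $T_k=1$ for $k<L$. We have $n_k=N_k+1$ for type C and $n_k=2r_k$ otherwise. The algebra $\mathfrak g$ depends on the type of the last node:

| last node | C | D | B |
|---|---|---|---|
| $\mathfrak g$ | $\mathfrak{so}(F)$ | $\mathfrak{so}(F+1)$ | $\mathfrak{sp}(2\lfloor F/2\rfloor)$ |

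The masses span a Cartan subalgebra $\mathfrak t\subset\mathfrak g$, and $\mathcal O_m$ is regular semisimple. The variety $\mathfrak g\times_{\mathfrak t/\rm Weyl}\mathfrak t$ is normal, and its zero fibre is the nilpotent cone $\mathcal N$ [20].

For $\mathfrak{sp}(n)$ this variety is $X$. For $\mathfrak{so}(n)$, $X$ consists of two copies of it. For even $n$ they differ by the sign of $\operatorname{Pf}x/\prod m_\alpha$. For odd $n$ they differ by the orientation of $\ker x$, which can be compared with the vector of sub-Pfaffians of $x$ divided by $\prod m_\alpha$.

The nilpotent locus of $\mathcal W$ is irreducible. Indeed, by (3.1) it is the closure of the regular nilpotent stratum, which has $\kappa=0$. For $\epsilon=-1$, the fibre $\mathcal C_0'=\mathcal C_0\sqcup\mathcal C_0$ is an unramified double cover of this locus, and is therefore the trivial one. In both cases
$$\mathcal C_0\cong\{H\in\mathcal W:\ \det H=z^n\}_{\rm red}.$$

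The strata of $\mathcal C_0$ are thus labelled by the orthogonal or symplectic partitions $0\le\lambda_1\le\dots\le\lambda_L$ of $n$ with $\lambda_1+\dots+\lambda_k\le n_k$. The stratum $\lambda$ has $2^\kappa$ components, and along it
$$\mathcal C_0\simeq\mathbb C^{2s}\times(\mathcal S_\lambda\cap\mathcal N).\tag{4.1}$$
The smooth locus of $\mathcal N$ is the regular orbit. So the singular locus of $\mathcal C_0$ is exactly the union of the other strata.

### 4.2 The most singular locus

*There is a unique most singular partition.* Let $\nu$ be the largest convex integer sequence with $\nu_0=0$, $\nu_L=n$ and $\nu_k\le n_k$. It exists because $(0,\dots,0,n)$ qualifies and the pointwise maximum of convex sequences is convex. We must check that $\lambda_k=\nu_k-\nu_{k-1}$ is a partition of the right type.

The second difference of $\nu$ at $k$ has the parity of $d_{k-1}+d_{k+1}$. Consider a maximal string of consecutive odd $d_k$. If it had length greater than one, the second differences at its two ends would be odd, hence positive. We could then raise $\nu$ by one on the whole string, contradicting maximality. So the string is a single node. The second difference there is even, and it vanishes for the same reason. The paired parts therefore come in equal pairs, as required.

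*The most singular locus consists of isolated points if and only if all $e_k\ge-1$ and every neighbour of a node with $e_k=-1$ has positive balance. The number of points is then*
$$2^{\#\{\text{bad nodes}\}}.\tag{4.2}$$
Indeed, $s=0$ means that every $d_k$ is $0$ or $1$, and (2.6) gives
$$2e_k=(\lambda_{k+1}-\lambda_k)+d_{k-1}-2d_k+d_{k+1}.$$
If $d_k=1$ this yields $e_k=-1$. If $d_k=0$ it yields $2e_k\ge d_{k-1}+d_{k+1}$. Conversely, under the stated conditions, setting $d_k=1$ at the bad nodes and $d_k=0$ elsewhere defines an admissible partition. Each bad node then contributes one to (3.2).

*Every nilpotent orbit arises in this way.* Given $\lambda$, let $n_k$ be $\lambda_1+\dots+\lambda_k$ rounded up so that $(-1)^{n_k}=\epsilon^k$. For $\mathfrak{so}(n)$ take the nodes $USp(n_1-1),SO(n_2),USp(n_3-1),\dots$. For $\mathfrak{sp}(n)$ take alternately $USp(n_k)$ and $SO(n_k+1)$, prepending $SO(1)$ if the first node is symplectic.

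These are the quivers proposed for the theories $T_\lambda$ in [1,8]. By construction $d_k\in\{0,1\}$. If $\lambda$ has $2\kappa$ paired parts, the geometry $\mathcal S_\lambda\cap\mathcal N$ appears at exactly $2^\kappa$ vacua, with no flat factor. This proves (III). It confirms the suggestion of [1] for all these quivers at the level of Coulomb branches.

### 4.3 Examples

**$USp(2N)$ with $N_f\ge1$ flavours.** Here $n_1=2N+1$ and $\mathfrak g=\mathfrak{so}(2N_f)$. The partitions $(2r+1,2N_f-2r-1)$ with $r\le N$ and $2r<N_f$ have $s=N-r$ and $\kappa=0$. For even $N_f\le2N$ there is also $(N_f,N_f)$, with $s=N-N_f/2$ and $\kappa=1$. These are the loci of [3], and there are no others. The Coulomb branch of the fixed point called $T_{USp(2N),2N}$ there is exactly $\mathcal S_{(2N,2N)}\cap\mathcal N$.

**$SO(2N)$ with $2N-2$ flavours, $N\ge2$.** Here $(n_1,n_2,n)=(1,2N,4N-3)$. There are two isolated vacua, labelled by the non-special orbit $(1,2N-2,2N-2)$ of $\mathfrak{so}(4N-3)$.

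**$T[SO(2N+1)]$.** The quiver is
$$SO(1)-USp(2)-SO(3)-\dots-USp(2N)-[SO(2N+1)].$$
Its symplectic nodes have $e_k=-1$ and its orthogonal nodes have $e_k=1$. It therefore has $2^N$ isolated vacua, and near each one the Coulomb branch is the full nilpotent cone of $\mathfrak{sp}(2N)$. For $N=1$ these are the two $A_1$ singularities of $SU(2)$ with two flavours [21], which is the case analysed in [1].

## A Smoothness of the map to $\mathfrak g$

We use the infinitesimal lifting criterion, as was done for unitary slices in [5]. Let $\Lambda$ be an Artinian local $\mathbb C$-algebra and $I$ an ideal with $I^2=0$. Suppose we are given a framed matrix $H$ over $\Lambda/I$ and a lift $x'\in\mathfrak g(\Lambda)$ of its operator. We must lift $H$.

Lift the images in $V$ of the standard basis to vectors $\xi_1,\dots,\xi_L\in\Lambda^n$. By Nakayama's lemma they define a surjection $\Lambda[z]^L\to\Lambda^n$, where $z$ acts as $x'$. Since $\Lambda^n$ is flat over $\Lambda$, the kernel is generated by the columns of a matrix $K$ lifting $H$.

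The matrix $\langle\xi_i,(z-x')^{-1}\xi_j\rangle$ lifts the part of $H^{-1}$ which vanishes at infinity. Add to it an $\epsilon$-Hermitian lift of the polynomial part of $H^{-1}$. The sum $\Gamma$ satisfies $\Gamma^\dagger=\epsilon\Gamma$.

The product $\Gamma K$ is polynomial, because the columns of $K$ are relations among the $\xi_j$. It equals $1$ modulo $I$, so it has a polynomial inverse. Hence
$$H'=\Gamma^{-1}=K(\Gamma K)^{-1}$$
is a polynomial $\epsilon$-Hermitian lift of $H$. Its cokernel is $\Lambda^n$, with the required form and operator.

Each leading principal minor of $H'$ is uniquely a monic polynomial of degree $n_k$ times a unit $1+\iota_k(z)$, with $\iota_k\in I[z]$. By uniqueness $\iota_k$ is even. Rescaling the $k$-th basis vector by $1-(\iota_k-\iota_{k-1})/2$ removes these units. A unitriangular change of basis then restores $u(\infty)=1$. Neither step changes the framed cokernel or the reduction modulo $I$. This proves smoothness.

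Now consider the preimage of $\mathcal S_x$ in $\widetilde{\mathcal W}$, near a point over $x$. It maps submersively to $\mathcal S_x$. It also maps submersively to $\mathcal W$, since $\mathfrak g=T_x\mathcal S_x\oplus[\mathfrak g,x]$. The kernel of the second differential is the centraliser of $x$, which the first differential annihilates. Any local section over $\mathcal W$ therefore gives a submersion $\mathcal W\to\mathcal S_x$. This proves (3.1).

## B Dimension estimates

Fix the minors $A_k$ and monic polynomials $t_k$ with $t_1\cdots t_L=A_L$. We show:

*The set $Z$ of matrices in $\mathcal W$ with these minors, all of whose $k\times k$ minors are divisible by $t_1\cdots t_k$ for every $k$, has dimension at most $\sum_k\lfloor d_k/2\rfloor$.*

The argument adapts that of Mirković and Vilonen [22, §3]. Give $\mathbb C(z)^L$ the fixed form $h$, and attach to $H$ the lattice $E=u\,\mathbb C[z]^L$. The lattice determines $H$. It lies between $A\,\mathbb C[z]^L$ and $A^{-1}\mathbb C[z]^L$, where $A=\prod_kA_k$. So the closure $\overline Z$ in the space of lattices is projective. For every $E\in\overline Z$, the induced form on $\wedge^kE$ takes values in $t_1\cdots t_k\,\mathbb C[z]$.

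Write $\wedge^k(E\cap\mathbb C(z)^k)=g_k^{-1}\mathbb C[z]$, so that $g_k=1$ on $Z$. The generator of this module has norm $A_k/(g_kg_k^*)$. Since this is divisible by $t_1\cdots t_k$,
$$\deg g_k\le\lfloor d_k/2\rfloor.\tag{B.1}$$

Fixing the $g_k$ divides $\overline Z$ into finitely many pieces, its intersections with products of semi-infinite orbits. These pieces are locally closed and affine. On the boundary of a piece, each $g_k$ is multiplied by a polynomial, and at least one of these polynomials is nonconstant [22, Proposition 3.1].

An affine variety of dimension $\delta>0$ has a boundary of dimension $\delta-1$ in any projective closure. Starting from $Z$, we can therefore pass to a boundary piece at least $\dim Z$ times. Each step increases $\sum_k\deg g_k$. The bound now follows from (B.1).

Taking $t_k=1$ for $k<L$ and letting the $A_k$ vary, we find
$$\dim\mathcal W\le\lfloor n/2\rfloor+2\sum_{k<L}\lfloor n_k/2\rfloor.\tag{B.2}$$

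For the opposite bound, build $H$ one row and column at a time. To enlarge the $k\times k$ block $H_k$ we choose $A_{k+1}$, which has $\lfloor n_{k+1}/2\rfloor$ parameters. We also choose a column $c$ modulo the image of $H_k$, which has $n_k$ parameters. The new diagonal entry is then determined, and it is polynomial if and only if
$$A_{k+1}+\epsilon\,c^\dagger\operatorname{adj}(H_k)\,c\equiv0\pmod{A_k}.$$
By parity these are $\lceil n_k/2\rceil$ equations. Summing over $k$, every component of $\mathcal W$ has dimension at least the right-hand side of (B.2). Hence $\mathcal W$ is equidimensional.

## C The matrix entries are chiral operators

The coefficients of the $b_{kl}$ in (2.8) are Weyl invariant. We show that they lie in each $\mathcal R_{\mathfrak p}$, by descending induction on $k$. For $l=k+1$ this holds by definition. If $q_k$ and $q_{k+1}$ remain coprime modulo $\mathfrak p$, then $q_{k+1}$ is invertible modulo $q_k$ and the inductive step is immediate. Two cases remain.

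**Case 1: $\mathfrak p=(p-p')$, where $Q_k(p)=Q_{k+1}(p')=0$.** The roots of $q_k$ stay distinct, so it suffices to check the values of $b_{kl}$ at these roots. Only $p$ and $-p$ can give poles, and they are treated alike. We have
$$b_{kl}(p)=\frac{b_k(p)\,b_{k+1,l}(p)}{q_{k+1}(p)},\qquad b_{k+1,l}(p)\equiv b_{k+1}(p')\,u_{k+2,l}(p')\pmod{p-p'}.$$
Here $u_{k+2,l}(p')\in\mathcal R_{\mathfrak p}$, and $q_{k+1}(p)$ is $p-p'$ times a unit. The apparent pole is thus a multiple of the generator (2.3).

**Case 2: $\mathfrak p=(\varphi)$, where $\pm\varphi$ are roots of $Q_j$ and node $j$ has type D.** If node $j+1$ has type C and $l>j+1$, then $b_{j+1,l}(0)=b_{j+1}(0)\,u_{j+2,l}(0)$ is divisible by $\pi_j$, and hence by $\varphi$. This cancels the simple zero of $q_{j+1}(\pm\varphi)$. So in all cases $u_{j+1,l}(\pm\varphi)\in\mathcal R_{\mathfrak p}$, and
$$b_{jl}(\pm\varphi)=\pm\varphi\,y_j(\pm\varphi)\,u_{j+1,l}(\pm\varphi)\in\varphi\,\mathcal R_{\mathfrak p}.$$
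Since $q_j'(\pm\varphi)$ is $\varphi$ times a unit, Lagrange interpolation shows that $b_{jl}$ has coefficients in $\mathcal R_{\mathfrak p}$. It follows also that $b_{jl}(0)\in\varphi\,\mathcal R_{\mathfrak p}$.

Finally, if node $j-1$ has type C, the only value left to check is
$$b_{j-1,l}(0)=\frac{b_{j-1}(0)\,b_{jl}(0)}{Q_j(0)}.$$
Both factors in the numerator are divisible by $\varphi$, and the denominator is $\varphi^2$ times a unit. This completes the induction.
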